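\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent{\sc Claim #1:}}
\newenvironment{proof}{{\noindent \sc Proof:}}{\hfill $\Qed$\medskip}

\begin{document}

\begin{center}
{\bf\large ON QUARTIC HALF-ARC-TRANSITIVE METACIRCULANTS\\ OF CLASSES I AND II}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\hrule
\begin{abstract}
Maru\v si\v c and \v Sparl divided the connected quartic half-arc-transitive weak metacirculants
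into four classes. They proved that Class~I consists precisely of the tightly attached graphs,
and that a graph of Class~II is a Cayley graph with vertex stabilizer $\ZZ_2$ whose parameters
obey strong arithmetic restrictions. In this article both theorems are given short,
self-contained proofs. The edges of the relevant Cayley graphs are coloured by the two generators,
and a single relation of length $8$, read in a cyclic quotient of the group, controls the way an
automorphism changes the colours. No enumeration of cycles is needed, and the classification of
tightly attached graphs is not used.
\end{abstract}
\hrule\medskip

\section{Introductory and historic remarks}
\label{sec:intro}

All graphs considered here are finite, simple and connected. A graph $X$ is
{\em half-arc-transitive} if $\Aut X$ is transitive on its vertices and on its edges, but not on
its arcs. Tutte~\cite{T66} showed that such a graph has even valency, and Bouwer~\cite{B70} found
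examples of every even valency greater than $2$. Much of the work on valency $4$ rests on the
alternating cycles of Maru\v si\v c~\cite{DM98}. The graphs in which two adjacent alternating cycles
share every second vertex, called tightly attached, were classified in \cite{DM98,PS08}. All of
them are weak metacirculants, a slight extension of a notion of Alspach and Parsons~\cite{AP82}.

Maru\v si\v c and \v Sparl~\cite{MS} asked how far the converse holds. They divided the quartic
half-arc-transitive weak metacirculants into four classes and proved two main theorems. The first
identifies Class~I with the tightly attached graphs, so that any other example lies in one of the
three remaining classes. The second describes Class~II. These are Theorems~\ref{the:I}
and~\ref{the:II} below. Class~II was studied further in \cite{PS09,PS10}, the examples of small
girth in \cite{AS16}, and the connection with normal quotients in \cite{AAMP}. Graphs of odd order
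were treated in \cite{Song} with the help of results on finite simple groups. We know of no proof
of either theorem, in full generality, other than the original one.

The proofs in \cite{MS} list the possible images of certain $8$-cycles, with separate arguments for
small parameters. They also rely on an automorphism given by a table with $32$ entries and, for one
implication, on the classification in \cite{DM98,PS08}. Our aim is to prove both theorems in full
without these ingredients. The essential cases concern Cayley graphs on two generators $x$ and
$y$. An automorphism carries a closed walk to a closed walk whose word arises by interchanging $x$
and $y$ along some of its alternating segments. Reading the new word in a cyclic quotient of the
group gives a linear congruence in unknowns with values $0$ and $1$. For each class one such
congruence replaces the analysis of cycles. The table is replaced by a one-line formula, and the
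classification by a direct argument.

Several ingredients come from earlier work. Section~\ref{sec:classes} and Lemma~\ref{le:forward}
follow \cite{MS}. The two relations we use describe the `generic $8$-cycles' of that paper. The
first three claims in Lemma~\ref{le:xy}, and the use of the automorphism $\tau$ in
Lemma~\ref{le:structure}, are group-theoretic versions of steps taken there. The third of those
claims includes a special case of \cite[Lemma~3.5]{MP99}, and the dihedral group in
Lemma~\ref{le:converse} appears in \cite[Proposition~3.1]{DM98}. The coordinates in
Lemma~\ref{le:four} are in the spirit of the partial line graphs of \cite{MN01}, and the effect of
automorphisms on the natural colouring of a Cayley graph is the subject of \cite{HKMM}. Apart from
the basic properties of alternating cycles, everything we need is proved here.

Section~\ref{sec:def} contains the definitions and two simple lemmas, and
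Section~\ref{sec:classes} recalls the four classes. Classes~I and~II are treated in
Sections~\ref{sec:I} and~\ref{sec:II}, respectively.

\section{Definitions and preliminaries}
\label{sec:def}

Automorphisms act on the left. Let $m\geq 1$ and $n \geq 2$. A graph is a
{\em weak $(m,n)$-metacirculant relative to} $(\rho,\sigma)$ if $\rho$ is an automorphism with $m$
orbits, all of length $n$, and $\sigma$ is an automorphism which normalizes $\la\rho\ra$ and
permutes these orbits in a single cycle.

\begin{example}[\cite{MS}]
\label{ex:Y}\rm
Let $m,n\geq 3$, $r\in\ZZ_n^*$ and $t\in\ZZ_n$, with $r^m=1$ and $t(r-1)=0$. The graph
$\Y(m,n;r,t)$ has vertices $u_i^j$, where $0\leq i<m$ and $j\in\ZZ_n$, and adjacencies
$$ u_i^j\sim u_i^{j+r^i},\qquad u_i^j\sim u_{i+1}^j\quad (i<m-1),\qquad u_{m-1}^j\sim u_0^{j+t}. $$
\end{example}

From now on $X$ is a quartic half-arc-transitive graph. Either orbit of $\Aut X$ on arcs orients
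the edges of $X$, with two edges entering and two leaving each vertex. We fix one such orientation
$D_X$ and write $u\to v$ for an edge with {\em tail} $u$ and {\em head} $v$. By construction,
\begin{equation}\label{eq:noflip}
\mbox{every automorphism of $X$ preserves $D_X$.}
\end{equation}
A walk is {\em alternating} if it traverses its edges alternately along and against $D_X$. The edge
set of $X$ is partitioned into {\em alternating cycles}, all of the same length; half of this
length is the {\em radius} (see \cite[Section~2]{DM98}). Each vertex is a head on one alternating
cycle $C$ and a tail on another one, $C'$. The graph is {\em tightly attached} if the common
vertices of $C$ and $C'$ are precisely the heads of $C$, and also precisely the tails of $C'$.

Suppose that $H\leq\Aut X$ is regular on vertices. Fix a vertex $v$, identify $h\in H$ with $h(v)$,
and let $x$ and $y$ be the out-neighbours of $1$. Then $H=\la x,y\ra$, and the edges are $h\to hx$,
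of {\em colour} $x$, and $h\to hy$, of {\em colour} $y$. In this situation we write
$D_X=\Cay(H;x,y)$. A walk is given by its first vertex and a word in $x^{\pm1},y^{\pm1}$, and it is
closed if and only if the word equals $1$ in $H$. It follows from (\ref{eq:noflip}) that
\begin{equation}\label{eq:noinv}
\mbox{no automorphism of the group $H$ maps $\{x,y\}$ to $\{x^{-1},y^{-1}\}$.}
\end{equation}

We say that $g\in\Aut X$ {\em switches} an edge if it maps it to an edge of the other colour.
Elements of $H$ switch no edge. Two edges with a common tail, or with a common head, have different
colours, and so do their images. Hence $g$ switches both or neither, and consequently
\begin{equation}\label{eq:alt}
\mbox{$g$ switches either all edges of an alternating walk or none of them.}
\end{equation}
Put $f_g(h)=1$ if $g$ switches the edges leaving $h$, and $f_g(h)=0$ otherwise. The vertex $h$ is
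{\em mixed} for $g$ if $g$ switches the edges entering $h$ or the edges leaving $h$, but not both.

\begin{lemma}\label{le:tau}
Let $D_X=\Cay(H;x,y)$. If some automorphism of $X$ switches every edge, then $H$ has an
automorphism $\tau$ interchanging $x$ and $y$. If no automorphism of $X$ has a mixed vertex, then
$\tau$ exists and $(\Aut X)_v\cong\ZZ_2$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $g$ switch every edge. After composing it with an element of $H$ we have $g(1)=1$. Then $g$
sends the value of any word to the value of that word with $x$ and $y$ interchanged, so it is the
required $\tau$. If there are no mixed vertices, then by connectedness each automorphism switches
all edges or none. The stabilizer of $1$ then contains only the identity and possibly $\tau$, and
it is nontrivial because some automorphism maps $1\to x$ to $1\to y$.
\end{proof}

\begin{lemma}\label{le:pres}
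Let $H=\la a,b\ra=\la a,b'\ra$ be a finite group in which $\la a\ra$ is normal of index $m$. If
$b$ and $b'$ induce the same automorphism of $\la a\ra$ and $b'^m=b^{-m}$, then $a\mapsto a^{-1}$,
$b\mapsto b'$ defines an automorphism of $H$. In particular, we may take $b'=b^{-1}$ when $b^2$
centralizes $a$.
\end{lemma}

\begin{proof}
The group $H$ has defining relations of the form $a^n=1$, $bab^{-1}=a^r$, $b^m=a^t$, and the
generators $a^{-1}$ and $b'$ satisfy them.
\end{proof}

\section{The four classes}
\label{sec:classes}

In this section $X$ is a weak $(m,n)$-metacirculant relative to $(\rho,\sigma)$. Put
$N=\la\rho\ra$ and $H=\la\rho,\sigma\ra$, and let $X_i=\sigma^i(X_0)$, $i\in\ZZ_m$, be the orbits of
$N$. A neighbour in $X_{i+k}$ of a vertex in $X_i$ is said to have {\em offset} $k$. Since $H$ is
transitive, all vertices have the same multiset of four offsets. It is invariant under negation,
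and it generates $\ZZ_m$. Within $X_i$ the indegree equals the outdegree, so the offset $0$ has
even multiplicity. The classes of \cite{MS} correspond to the following multisets, in which
$k\neq -k$.

\begin{itemize}
\item {\bf Class I:} $\{k,-k,k,-k\}$.
\item {\bf Class II:} $\{k,-k,0,0\}$.
\item {\bf Class III:} $\{k,-k,\frac m2,\frac m2\}$, with $m$ even.
\item {\bf Class IV:} $\{k,-k,l,-l\}$, with four distinct entries.
\end{itemize}

\noindent
A graph belongs to a class if it does so relative to some pair $(\rho,\sigma)$.

\begin{proposition}\label{pro:classes}
We have $m\geq 3$, and $X$ belongs to one of the four classes.
\end{proposition}

\begin{proof}
If $m=1$, then $X$ is a circulant, and negation contradicts (\ref{eq:noflip}). Let $m=2$, and label
the orbits $\{u_j\}$ and $\{v_j\}$ so that $\rho$ adds $1$ to the subscripts and $u_0\sim v_0$. If
there is no offset $0$, then $u_j\leftrightarrow v_{-j}$ is an automorphism reversing $u_0v_0$.
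Otherwise $u_j$ has exactly two neighbours $v_j,v_{j+t}$ in the other orbit, and
$u_j\mapsto u_{-j}$, $v_j\mapsto v_{t-j}$ is an automorphism reversing the orientation within
$\{u_j\}$. Thus $m\geq 3$. Some offset $k$ therefore differs from $-k$, and the multiset has the form
$\{k,-k,l,-l\}$. The four classes cover all possibilities for $l$.
\end{proof}

\begin{lemma}\label{le:regular}
If the two out-neighbours of a vertex have different offsets, then $H$ is regular. Thus
$D_X=\Cay(H;x,y)$, and the offsets of $x$ and $y$ are their images in $H/N\cong\ZZ_m$.
\end{lemma}

\begin{proof}
The group $H$ permutes the orbits $X_i$ as a regular cyclic group. An element of $H$ fixing a
vertex therefore preserves every $X_i$, and so fixes both out-neighbours of that vertex. As a finite
connected vertex-transitive digraph is strongly connected, this element is trivial.
\end{proof}

\section{Graphs of Class~I}
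\label{sec:I}

This section is devoted to the first of the two theorems of \cite{MS}.

\begin{theorem}\label{the:I}
A connected quartic half-arc-transitive graph is a weak metacirculant of Class~I if and only if it
is tightly attached.
\end{theorem}

The two out-neighbours of a vertex in a graph of Class~I have equal or opposite offsets. We take
these possibilities in turn, and then prove the converse.

\begin{lemma}\label{le:forward}
Let $X$ be a weak metacirculant in which the two out-neighbours of a vertex have the same offset
$k$. Then $X$ is tightly attached.
\end{lemma}

\begin{proof}
Every edge leads from some $X_i$ to $X_{i+k}$. Let $v\in X_i$ be a head on the alternating cycle
$C$ and a tail on $C'$. All heads of $C$ lie in $X_i$, and any one of them determines $C$. They
therefore form an orbit of the stabilizer $N_C$. Likewise the tails of $C'$ form an orbit of
$N_{C'}$. As $N$ is semiregular, the order of each of these subgroups is the radius, and as $N$ is
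cyclic, they coincide. So the heads of $C$ are the tails of $C'$. The other vertices of $C$ and $C'$
lie in $X_{i-k}$ and $X_{i+k}$, respectively, and these orbits differ because $m\geq 3$.
\end{proof}

\begin{lemma}\label{le:xy}
If $D_X=\Cay(H;x,y)$, then $\la xy\ra$ is not normal in $H$.
\end{lemma}

\begin{proof}
Suppose it is. In this proof $z=xy$, and $N=\la z\ra$ has order $n$ and index $m$. Then
$H=\la z,x\ra$ and $xzx^{-1}=z^r$ with $r^m=1$, and $y^{-1}=z^{-1}x$ acts on $N$ as $x$ does. Put
$w=x^{-1}y$ and $\zeta=x^{-m}y^m\in N$. From $y=x^{-1}z$ we obtain
\begin{equation}\label{eq:powers}
\zeta=x^{-2m}z^{1+r+\cdots+r^{m-1}}\qquad\mbox{and}\qquad
w^j=x^{-2j}z^{1+r^2+\cdots+r^{2j-2}}\quad (j\geq 1).
\end{equation}

\claim{1} $r^2\neq 1$ and $\zeta\neq 1$.
\smallskip

If $r^2=1$, then Lemma~\ref{le:pres} gives an automorphism $z\mapsto z^{-1}$, $x\mapsto x^{-1}$.
It maps $y$ to $xy^{-1}x^{-1}$, so composed with a conjugation it inverts both $x$ and $y$. If
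$\zeta=1$, the same lemma gives an automorphism $z\mapsto z^{-1}$, $x\mapsto y^{-1}$, which maps $y$
to $x^{-1}$. Both contradict (\ref{eq:noinv}).

\claim{2} Some $g\in\Aut X$ has a mixed vertex.
\smallskip

Otherwise the automorphism $\tau$ of Lemma~\ref{le:tau} exists. The element $\tau(z)=x^{-1}zx$
generates $N$, so applying $\tau$ to $xzx^{-1}=z^r$ shows that $y$ acts on $N$ as $x$ does. Since
$y^{-1}$ does too, $r^2=1$, contrary to Claim~1. We fix such a $g$ and write $f=f_g$.

\claim{3} $m$ is odd and $n$ is even.
\smallskip

Let $u\in\la w\ra\cap N$. The subgroup $\la u\ra$ is normal, so $u$ is a power of $x^{-1}y$ and
also of its conjugate $yx^{-1}$. These two words give alternating walks from a mixed vertex $h$ to
$hu$, one beginning with an edge entering $h$ and the other with an edge leaving $h$. By
(\ref{eq:alt}) exactly one of the walks is switched. Interchanging $x$ and $y$ inverts both
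$x^{-1}y$ and $yx^{-1}$, and so $g(h)u=g(hu)=g(h)u^{-1}$. Thus $u^2=1$, and $u$ is central.

If $m$ is even, take $u=w^{m/2}\in N$. Then (\ref{eq:powers}) gives $\zeta=u\cdot xux^{-1}=u^2=1$,
which is false. Hence $m$ is odd. Now (\ref{eq:powers}) and $r^m=1$ give $\zeta=w^m$, so $\zeta$ is
an involution in $N$.

\claim{4} There is a sequence $(f_i)_{i\in\ZZ}$ of odd period such that $f(h)=f_i$ whenever $h$ is
the value of a word of exponent sum $i$.
\smallskip

The group $H/\la z^2\ra$ is generated by the image of $x$ and a central involution, so it is
abelian, and its order is $2m$ with $m$ odd. Hence there is exactly one nontrivial homomorphism
$\chi\colon H\to\ZZ_2$, and it satisfies $\chi(z)=1$, that is, $\chi(x)\neq\chi(y)$. Let
$\varphi(h)=\chi(g(h))-\chi(h)$. Since $\chi$ distinguishes the two colours,
\begin{equation}\label{eq:potential}
\varphi(h')-\varphi(h)\equiv f(h) \pmod 2\qquad\mbox{for every edge } h\to h'.
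\end{equation}
By (\ref{eq:alt}), $\varphi$ thus agrees on the two out-neighbours of any vertex, and also on its
two in-neighbours. In other words, $\varphi$ is constant on the left cosets of
$K=\la x^{-1}y,\,xy^{-1}\ra$. This subgroup contains the commutator $xy^{-1}x^{-1}y$, which lies in
$N$ and so generates a normal subgroup with abelian quotient. Therefore $K$ is normal, and $H/K$ is
generated by $xK=yK$. The order of $H/K$ is odd, because $\chi(x)\neq\chi(y)$ and $\chi$ is unique.
By (\ref{eq:potential}), $f$ is constant on each coset $x^iK$, and we let $f_i$ be its value there.

\medskip
We can now reach a contradiction. The elements $xy$ and $yx$ both lie in $N$, so
$$ xyyx=yxxy. $$
Start the two corresponding walks at $x^i$. Their images under $g$ have the same ends, and in both
walks the four edges are switched according to $f_i,f_{i+1},f_{i+2},f_{i+3}$. Apply to the two new
words the homomorphism $H\to\ZZ_m$ with $x\mapsto 1$, $y\mapsto -1$. The results are $-2\Delta$ and
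$2\Delta$, where $\Delta=f_i-f_{i+1}-f_{i+2}+f_{i+3}$. Hence $m$ divides $4\Delta$. But $m$ is odd,
$m>1$ by Claim~1, and $|\Delta|\leq 2$, so $\Delta=0$. This says that $f_{i+2}-f_i$ does not depend
on $i$, and by periodicity it is $0$. A sequence having both period $2$ and an odd period is
constant. Thus $g$ has no mixed vertex, contrary to its choice.
\end{proof}

\begin{lemma}\label{le:converse}
If $X$ is tightly attached, then it is a weak metacirculant of Class~I.
\end{lemma}

\begin{proof}
Let $n$ be the radius. The alternating cycles can be listed as $C_i$, $i\in\ZZ_m$, so that $C_i$ has
a set $B_i$ of $n$ tails and has $B_{i+1}$ as its set of heads. The sets $B_i$ partition the
vertex set, and $m\geq 3$ since adjacent cycles share only half of their vertices. If $n=2$, then
each $C_i$ is a $K_{2,2}$, and any bijection taking each $B_i$ to $B_{-i}$ contradicts
(\ref{eq:noflip}). So $n\geq 3$.

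The group $\Aut X$ permutes the sets $B_i$ as a regular cyclic group. Let $L$ be the kernel of this
action, which is also the stabilizer of $C_0$. An element of $L$ fixing $C_i$ pointwise fixes at
least three vertices of $C_{i+1}$, and hence all of them. Thus $L$ acts faithfully on $C_0$. It
preserves $B_0$ and is transitive on the $2n$ edges of $C_0$, so it is dihedral of order $2n$. Its
rotation subgroup $\la\rho\ra$ has order $n\geq 3$, so it is characteristic in $L$ and normal in
$\Aut X$. Being regular on $B_0$, it is regular on every $B_i$. If $\sigma$ is any automorphism
taking $B_0$ to $B_1$, then $X$ is of Class~I relative to $(\rho,\sigma)$.
\end{proof}

\noindent
{\sc Proof of Theorem~\ref{the:I}:}
Let $X$ be of Class~I. If the out-neighbours of a vertex have offsets $k$ and $-k$, then
Lemma~\ref{le:regular} gives $D_X=\Cay(H;x,y)$ with $xy\in\la\rho\ra$. Then $\la xy\ra$ is normal,
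contrary to Lemma~\ref{le:xy}. So the offsets are equal, and $X$ is tightly attached by
Lemma~\ref{le:forward}. The converse is Lemma~\ref{le:converse}.
\hfill $\Qed$

\section{Graphs of Class~II}
\label{sec:II}

We turn to the second theorem of \cite{MS}.

\begin{theorem}\label{the:II}
Let $X$ be a connected quartic half-arc-transitive weak $(m,n)$-metacirculant of Class~II relative
to $(\rho,\sigma)$. Then:
\begin{enumerate}
\item[(i)] $X$ is a Cayley graph of $\la\rho,\sigma\ra$;
\item[(ii)] $(\Aut X)_v\cong\ZZ_2$ for every vertex $v$;
\item[(iii)] $n=md$ for an integer $d>2$;
\item[(iv)] $X\cong\Y(m,n;r,t)$ for some $r\in\ZZ_n^*$ and $t\in\ZZ_n$ such that, in $\ZZ_n$,
$$ r^m=1,\qquad m(r-1)=t(r-1)=(r-1)^2=0,\qquad \la m\ra=\la t\ra, $$
and there are unique $c,a\in\{0,1,\ldots,d-1\}$ with $t=cm$, $m=ct$ and $at=-am=r-1$;
\item[(v)] if $X$ is not tightly attached, then $m$ and $d$ are even, and $n=8n_1$ for an integer
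$n_1>2$ which is even or not squarefree.
\end{enumerate}
\end{theorem}

For the rest of the section $X$ is as in the theorem, $N=\la\rho\ra$ and $H=\la\rho,\sigma\ra$.
Exactly one out-neighbour of a vertex has offset $0$. By Lemma~\ref{le:regular} we therefore have
$D_X=\Cay(H;x,y)$, where $x\in N$ and $yN$ generates $H/N\cong\ZZ_m$. This proves (i). Note that the
exponent sum of $y$ in any closed walk is divisible by $m$, and that $m\geq 3$.

\begin{lemma}\label{le:mixed}
The group $H$ has an automorphism $\tau$ interchanging $x$ and $y$. Moreover, if some $g\in\Aut X$
has a mixed vertex, then $m=4$ and $x^3y^{-2}xy^{-2}=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:tau} we may assume that some $g$ has a mixed vertex $h$. Since $x$ commutes with
$y^{-1}xy\in N$, the word
$$ (y^{-1}x)\,(y)\,(xy^{-1})\,(x^{-1}yx^{-1}) $$
describes a closed walk. Start it at $hx^{-1}y$, so that the first bracket ends at $h$ and the
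second at $hy$. Each bracket is an alternating walk; put $\eps_i=1$ if $g$ switches the $i$-th one,
and $\eps_i=0$ otherwise. The vertex at which two cyclically consecutive brackets meet is mixed
precisely when their values $\eps_i$ differ. In particular, $\eps_1\neq\eps_2$.

Switching the four brackets changes the exponent sum of $y$ by $2$, $-1$, $2$ and $-3$,
respectively. The image of the walk is closed, and so
$$ 2\eps_1-\eps_2+2\eps_3-3\eps_4\equiv 0\pmod m. $$
As $\eps_1\neq\eps_2$, the left side is $\pm1$, $\pm2$ or $\pm4$. Hence $m=4$, and
$(\eps_1,\eps_2,\eps_3,\eps_4)$ is $(1,0,1,0)$ or $(0,1,0,1)$. It follows that $hy$ and $hx^{-1}y$
are mixed as well. Since $y$ and $x^{-1}y$ generate $H$, all vertices are mixed, which means that
$f_g$ takes different values at the ends of every edge.

We may therefore choose $h$ with $f_g(h)=1$. The pattern is then $(0,1,0,1)$, and the image walk
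reads $y^{-1}x^3y^{-2}xy^{-1}=1$, which is the stated relation. Finally, the automorphism $x$ of $X$
maps $1$ to a neighbour, so it interchanges the two parts of the bipartition given by $f_g$. Thus
$f_g(h')+f_g(xh')=1$ for all vertices $h'$, and $gxg^{-1}$ switches every edge. By
Lemma~\ref{le:tau}, $\tau$ exists.
\end{proof}

\begin{lemma}\label{le:structure}
We have $N=\la x\ra$, and parts (iii) and (iv) of Theorem~\ref{the:II} hold with $r$ and $t$ defined
by $yxy^{-1}=x^r$ and $y^m=x^t$. The commutator $\gamma=yxy^{-1}x^{-1}$ is central, lies in
$\la x^m\ra$, and equals both $x^{r-1}$ and $y^{-(r-1)}$. Its order $s$ is at least $3$ and divides
both $m$ and $d$.
\end{lemma}

\begin{proof}
The cyclic group $N$ is generated by $x$ and $y^m$. By Lemma~\ref{le:mixed} the elements $x$ and
$y$ have the same order, so $y^m\in\la x\ra$. Thus $N=\la x\ra$, and $x^jy^i\mapsto u_i^j$ is an
isomorphism from $X$ to the graph $\Y(m,n;r,t)$. Here $r^m=1$ because $y^m$ centralizes $x$, and
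$t(r-1)=0$ because $y$ centralizes $x^t$.

The element $y$ has order $n$, and order $m$ modulo $N$. Hence $n=md$, and the central subgroup
$Z=\la x\ra\cap\la y\ra=\la y^m\ra$ has order $d$. So $Z=\la x^t\ra=\la x^m\ra$. Applying $\tau$
to $\gamma=x^{r-1}$ gives $\gamma^{-1}=y^{r-1}$, and therefore $\gamma\in Z$. Since $y$ centralizes
$x^m$ and $x^{r-1}$, we get $m(r-1)=(r-1)^2=0$.

There are unique $c,a\in\{0,\ldots,d-1\}$ with $y^m=x^{cm}$ and $\gamma^{-1}=x^{am}$, that is, with
$t=cm$ and $r-1=-am$. Applying $\tau$ to these two equations gives $x^m=y^{cm}=x^{ct}$ and
$\gamma=y^{am}=x^{at}$. This proves (iv).

Finally, $s$ divides $|Z|=d$, and it divides $m$ since $m(r-1)=0$. By Lemma~\ref{le:pres} and
(\ref{eq:noinv}) we have $0\neq r^2-1=2(r-1)$. Hence $s\geq 3$, and so $d\geq 3$.
\end{proof}

Let $e$ be the integer with $0<e<n$ representing $r-1$. Then $m$ divides $e$, and
$n=s\cdot\gcd(e,n)$. Put $w=x^{-1}y$. As $yx=\gamma xy$ and $\gamma$ is central,
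\begin{equation}\label{eq:w}
w^j=\gamma^{-\binom j2}x^{-j}y^j,\qquad\mbox{and so}\qquad w^e=\gamma^{-E},
\quad\mbox{where } E=2+\binom e2 .
\end{equation}
The next lemma excludes the one configuration standing in the way of (ii) and (v).

\begin{lemma}\label{le:four}
If $m=4$, then $w^4\neq 1$.
\end{lemma}

\begin{proof}
Suppose that $m=4$ and $w^4=1$. Then $s=4$, so $e$ has order $4$ in $\ZZ_n$. Also $4\mid e$, and
hence $16\mid n$. From $w^e=1$ we get $4\mid E$, which forces $e\equiv 4\pmod 8$.

Every element of $H$ has a unique expression $x^iw^j$ with $i\in\ZZ_n$ and $j\in\ZZ_4$. Since
$wxw^{-1}=x^{1+e}$, $e^2=0$ in $\ZZ_n$, and $y=xw$, its out-neighbours are $x^{i+1+je}w^j$ and
$x^{i+1+je}w^{j+1}$. Label $x^iw^j$ by $(i,\,i+1+je)$. The vertices become the pairs
$(a,b)\in\ZZ_n^2$ with $b-a\in 1+\la e\ra$, and the edges become
$$ (a,b)\to(b,c),\qquad\mbox{where } a-2b+c\in\{0,e\}. $$
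Let $q(a)=\lfloor a^2/4\rfloor$. Then $q(a+4)\equiv q(a)+2a\pmod 4$, so $q(a)$ modulo $4$ depends
only on $a$ modulo $8$. We may therefore define $\psi\colon\ZZ_n\to\ZZ_n$ by
$$ \psi(a)=-a+e\,q(a). $$
Since $e\equiv 4\pmod 8$, we have
\begin{equation}\label{eq:psi}
\psi(a+je)=\psi(a)+(2a-1)je .
\end{equation}
Thus $\psi$ maps each coset $a+\la e\ra$ bijectively onto $-a+\la e\ra$, and
$(a,b)\mapsto(\psi(b),\psi(a))$ is a permutation of the vertices.

Consider an edge $(a,b)\to(b,c)$. Write $b=a+1+je$ and $c=a+2+(2j+\delta)e$, where
$\delta\in\{0,1\}$. By (\ref{eq:psi}) and $4e=0$,
$$ \psi(a)-2\psi(b)+\psi(c)=\bigl(q(a)-2q(a+1)+q(a+2)+(2a-1)\delta\bigr)e . $$
The second difference of $q$ appearing here is $1$ for even $a$ and $0$ for odd $a$. The right side
is accordingly $(1-\delta)e$ or $\delta e$, and lies in $\{0,e\}$. Therefore
$(\psi(c),\psi(b))\to(\psi(b),\psi(a))$. Our permutation is an automorphism of $X$ reversing $D_X$,
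contrary to (\ref{eq:noflip}).
\end{proof}

\noindent
{\sc Proof of Theorem~\ref{the:II}:}
Only (ii) and (v) remain. Suppose that some automorphism has a mixed vertex. By
Lemma~\ref{le:mixed} we have $m=4$ and $1=x^3y^{-2}xy^{-2}=\gamma^{-2}x^4y^{-4}$. Then (\ref{eq:w})
gives $w^4=\gamma^{-6}x^{-4}y^4=\gamma^{-8}=1$, contrary to Lemma~\ref{le:four}. So there are no
mixed vertices, and (ii) follows from Lemma~\ref{le:tau}.

For (v), suppose first that $\gamma\in\la w\ra$. Then $\la w\ra$ is normal in $H$, and $X$ is a weak
metacirculant relative to $(w,x)$. As $y=xw$, both out-neighbours of a vertex have the same offset,
so $X$ is tightly attached by Lemma~\ref{le:forward}.

Assume then that $X$ is not tightly attached. By (\ref{eq:w}), $E$ and $s$ have a common prime
factor. An odd prime dividing $s$ divides $e$, hence $\binom e2$, and so does not divide $E$. Thus
$s$ and $E$ are even. It follows that $m$, $d$ and $e$ are even. Since $\binom e2$ is even too,
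$4\mid e$. Now $4\mid\gcd(e,n)$, and $n=s\cdot\gcd(e,n)=8n_1$ for an integer $n_1$.

Recall that $s\geq 3$ and that $s^2$ divides $md=n$. If $s$ has an odd prime factor, its square
divides $n_1$, and we are done. Otherwise $4\mid s$, so $n_1$ is even, and we need only exclude
$n=16$. In that case $s=m=4$ and $e\in\{4,12\}$, so $E\in\{8,68\}$ and $w^e=1$. As $|H|=64$, this
gives $w^4=1$, contrary to Lemma~\ref{le:four}.
\hfill $\Qed$

\section{Conclusions}

Proposition~\ref{pro:classes} and Theorem~\ref{the:I} show that a quartic half-arc-transitive weak
metacirculant which is not tightly attached belongs to Class~II, III or~IV. Such graphs do exist.
Infinite families in Classes~II and~IV are constructed in \cite{MS}, and we have not revisited
those constructions.

Lemmas~\ref{le:regular} and~\ref{le:tau} apply to Class~IV as well. It would be interesting to know
whether a short relation again controls the mixed vertices in that class.

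\end{document}
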